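\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Approximating Local Homology from Samples with Optimal Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Persistent local homology describes a space near a point through its offsets of radius $\alpha$, taken modulo the outside of a ball of radius $r$. Skraba and Wang proposed to approximate it from an $\ep$-sample by a pair of Vietoris-Rips complexes, with error $2\ep+\alpha+\alpha^2/r$. We give a pair of flag complexes that works for every compact space, leaves $r$ unchanged, and loses only an additive $\ep$ and a factor below $\sqrt{1+\sqrt2}\approx1.554$. We determine its distortion exactly, in every homological degree and at every scale. We also prove that no way of choosing the subcomplex of a Vietoris-Rips complex edge by edge has a smaller constant. In particular, the factor $\sqrt2$ known from global homology cannot be attained in this way.
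\end{abstract}

\section{Introduction}

Data in high dimensions often lie near a space that is not a manifold: it may branch, have a boundary, or change dimension. Local homology detects such features. To use it on a finite sample, one needs complexes that are cheap to build in any dimension, together with a bound on what they lose. This paper determines that loss for Vietoris-Rips complexes.

\medskip\noindent\textbf{Stratification learning.}
Bendich et al.~\cite{BCEHM} introduced a multi-scale version of local homology with two parameters: the thickness $\alpha$ of an offset of the space, and the radius $r$ of a ball about the point of interest. It was later used to cluster sample points by strata~\cite{BWM}. Both papers compute with Delaunay complexes. Kerber and S\"ols~\cite{KS} treat the two parameters together, and give an exact simplicial model of the relative bifiltration in the plane.

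\medskip\noindent\textbf{Reconstruction and sampling.}
For global homology, Jung's theorem shows that replacing the \v Cech complex by the Vietoris-Rips complex costs a factor of at most $\sqrt2$ in scale~\cite{dSG}. Versions for balls of unequal radii appear in~\cite{Bell,Kim}. The local problem was posed by Skraba and Wang~\cite{SW}. They take the Vietoris-Rips complex of an $\ep$-sample modulo the subcomplex spanned by the points outside the ball. Their main theorem states an interleaving with error $2\ep+\alpha+\alpha^2/r$ for $\alpha<r$. (It needs an additional hypothesis; see Section~\ref{sec:upper}.) Nested Vietoris-Rips pairs were then used to recover local homology groups, by Dey, Fan and Wang for manifolds~\cite{DFW} and by Mileyko for stratified sets~\cite{Mil}. Mileyko's comparison \cite[Lemma~2]{Mil} has the factor $\sqrt2$, but it also shrinks the ball by more than $(1+\sqrt2)\alpha$. It therefore does not approximate the filtration at a fixed radius.

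\medskip\noindent\textbf{Contributions.}
We keep the Vietoris-Rips complex and change the subcomplex: two points are joined in it when their balls meet \emph{outside} the ball of radius $r$.
\begin{itemize}
\item For every compact space and every noisy $\ep$-sample, this pair approximates local homology in degree $k$ up to an additive $\ep$ and an explicit change of scale $\Phi_k(\alpha)\le c_k\alpha$, where $c_k$ increases to $\sqrt{1+\sqrt2}$ (Theorem~\ref{thm:main}). In additive terms the error is at most $\ep+0.554\,\alpha$. The radius is not shifted, and the result holds for both parameters at once.
\item In degrees $k\le2$, the ratio $\Phi_k(\alpha)/\alpha$ is Jung's constant $\sqrt{2(k+1)/(k+2)}$ at all scales. In higher degrees it is Jung's constant at small scales and exceeds it at large ones. The main tool is a form of Jung's theorem for balls that meet outside a fixed ball (Lemma~\ref{lem:jung}).
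\item These bounds are optimal. Among monotone rules for choosing the subcomplex, $\Phi_k$ cannot be lowered at any scale (Theorem~\ref{thm:mono}). Among all pairwise rules, the constant $\sqrt{1+\sqrt2}$ cannot be lowered (Theorem~\ref{thm:all}).
\end{itemize}

\section{Background}

Homology has coefficients in a field. We write $t_+=\max(t,0)$.

\medskip\noindent\textbf{Local Homology.}
Place the point of interest $x$ at the origin of $\R^d$. Let $B_\alpha(p)$ be the closed ball of radius $\alpha$ about $p$, and let $B^r=\{y:|y|\ge r\}$. For a compact set $\X$, let $\X_\alpha=\bigcup_{p\in\X}B_\alpha(p)$. In a fixed degree $k$, put
\[
M_{\alpha,r}(\X)=\Hg_k(\X_\alpha,\X_\alpha\cap B^r)\quad(0\le\alpha<r),\qquad M_{\alpha,r}(\X)=0\quad(\alpha\ge r).
\]
Fixing $r$ gives the \emph{$\alpha$-filtration} of~\cite{SW}, and fixing $\alpha$ gives the \emph{$r$-filtration}. The convention for $\alpha\ge r$ loses nothing when $x\in\X$. In that case $\X_\alpha$ contains $B_r(x)$, so the relative homology is that of a $d$-ball modulo its boundary. The convention only moves the death of this one class from $\infty$ to $r$.

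\medskip\noindent\textbf{Persistence Modules.}
Inclusions induce \emph{structure maps} $M_{\alpha,r}\to M_{\alpha',r'}$ for $\alpha\le\alpha'$ and $r\ge r'$. An \emph{interleaving} of two such modules consists of a family of maps in each direction, with prescribed changes of index. The maps must commute with the structure maps, and both of their composites must be structure maps~\cite{CCGGO}. We omit $r$ when it is fixed.

\medskip\noindent\textbf{\v Cech and Vietoris-Rips Complexes.}
Let $L\subset\R^d$ be finite. The \v Cech complex $\Cc_\alpha=\Cc_\alpha(L)$ is the nerve of the balls $B_\alpha(p)$, $p\in L$. The Vietoris-Rips complex $\Rc_\alpha=\Rc_\alpha(L)$ consists of the subsets of diameter at most $2\alpha$, so it is the flag complex on the $1$-skeleton of $\Cc_\alpha$. (The paper~\cite{SW} indexes it by diameter instead.) Put
\[
\theta_j=\frac{2j}{j+1}.
\]
A regular $j$-simplex of circumradius $R$ has edges of length $2R/\sqrt{\theta_j}$.

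We use the functorial nerve theorem~\cite{BKRR}: the union of a finite family of compact convex sets in $\R^d$ is connected to its nerve by a zigzag of homotopy equivalences, which is natural under enlarging the sets. We also use that contiguous simplicial maps of pairs induce the same map on homology~\cite{Mun}.

\section{Approximating Local Homology: Upper Bound}
\label{sec:upper}

Let $\Cc^r_\alpha$ be the nerve of the sets $B_\alpha(p)\cap B^r$, $p\in L$. Let $\Rc^r_\alpha\subseteq\Rc_\alpha$ be the flag complex on the $1$-skeleton of $\Cc^r_\alpha$. Our approximation is
\[
N_{\alpha,r}(L)=\Hg_k(\Rc_\alpha,\Rc^r_\alpha)\quad(0\le\alpha<r),\qquad N_{\alpha,r}(L)=0\quad(\alpha\ge r).
\]

Some change to the subcomplex of~\cite{SW} is necessary for general spaces. Take $\X=L=\{x,p\}$ with $|p|=r-\eta$ and $\eta$ small. No sample point lies outside the ball, so the pair of~\cite{SW} has two classes in degree $0$ up to a scale comparable to $r$. In $M_\alpha(\X)$, one of the two dies at $\alpha=\eta$. Hence the bound stated in the arXiv version of~\cite{SW} fails for this space, with $\ep=0$.

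The proof of our bound has three steps.
\begin{itemize}
\item The pair $(\Cc_\alpha,\Cc^r_\alpha)$ computes $M_{\alpha,r}(L)$ exactly.
\item Membership in $\Cc^r_\alpha$ is expressed by inequalities indexed by probability vectors.
\item Averaging these inequalities over the edges of a simplex gives the inequalities for the simplex, at a larger scale.
\end{itemize}

The first step replaces the sphere by radical hyperplanes. This is the power cell idea of~\cite{BCEHM}.

\begin{lemma}\label{lem:exact}
For $\alpha<r$ there is an isomorphism $M_{\alpha,r}(L)\cong\Hg_k(\Cc_\alpha,\Cc^r_\alpha)$, natural in $\alpha$ and $r$.
\end{lemma}

\begin{proof}
The function
\[
f_p(y)=|y-p|^2+(r^2-|y|^2)_+=\max\{|y-p|^2,\ r^2+|p|^2-2\langle p,y\rangle\}
\]
is convex. So $U_p=\{f_p\le\alpha^2\}$ is a compact convex subset of $B_\alpha(p)$, and $U_p\cap B^r=B_\alpha(p)\cap B^r$. It grows when $\alpha$ increases or $r$ decreases.

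Suppose $y\in U_p$ and $|y|<r$. Then $2\langle p,y\rangle\ge r^2+|p|^2-\alpha^2>0$. Thus $y\ne0$, and $f_p$ decreases as $y$ moves radially out to the sphere of radius $r$. This motion does not depend on $p$. It deformation retracts each $U_p$ onto $B_\alpha(p)\cap B^r$, and hence $\bigcup U_p$ onto $L_\alpha\cap B^r$. It also shows that the nerve of the $U_p$ is $\Cc^r_\alpha$. Now apply the nerve theorem to the families $\{U_p\}$ and $\{B_\alpha(p)\}$, and use the five lemma. \qed
\end{proof}

Let $\sigma=\{p_0,\dots,p_j\}$, and let $\lambda$ be a probability vector on these points, with mean $m=\sum\lambda_ip_i$. Define
\begin{align*}
V(\lambda)&=\sum_i\lambda_i|p_i-m|^2=\sum_{i<l}\lambda_i\lambda_l|p_i-p_l|^2,\\
\ell_\alpha(\lambda)&=\sum_i\lambda_i\,\frac{r^2+\alpha^2-|p_i|^2}{2r}.
\end{align*}

\begin{lemma}\label{lem:crit}
We have $\sigma\in\Cc_\alpha$ if and only if $V(\lambda)\le\alpha^2$ for all $\lambda$. For $\alpha<r$, we have $\sigma\in\Cc^r_\alpha$ if and only if
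\begin{equation}\label{eq:crit}
V(\lambda)+\ell_\alpha(\lambda)_+^2\le\alpha^2\quad\text{for all }\lambda.
\end{equation}
\end{lemma}

\begin{proof}
For every $y$ we have $\sum\lambda_i|y-p_i|^2=V(\lambda)+|y-m|^2$. The first claim follows from this and the minimax theorem. If the balls have a common point $y\in B^r$, the same identity gives
\begin{equation}\label{eq:crit2}
V(\lambda)+(r-|m|)_+^2\le\alpha^2\quad\text{for all }\lambda.
\end{equation}
Conversely, by the minimax theorem some $\lambda$ satisfies
\[
\min_y\max_if_{p_i}(y)=\min_y\sum_i\lambda_if_{p_i}(y).
\]
Taking for $y$ a point of $B^r$ nearest to $m$ bounds the right side by $V(\lambda)+(r-|m|)_+^2$. So (\ref{eq:crit2}) implies that the sets $U_{p_i}$ meet, that is, $\sigma\in\Cc^r_\alpha$.

It remains to compare (\ref{eq:crit}) and (\ref{eq:crit2}) for a fixed $\lambda$. Both fail if $V(\lambda)>\alpha^2$. Otherwise put $D=\sqrt{\alpha^2-V(\lambda)}<r$. Then $\ell_\alpha(\lambda)=(r^2+D^2-|m|^2)/2r$, and this is at most $D$ exactly when $r-|m|\le D$. \qed
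\end{proof}

In particular, $M_{\alpha,r}(L)$ depends only on the distances among $L\cup\{x\}$, and not on $d$. The advantage of (\ref{eq:crit}) is that $\ell_\alpha$ is linear in $\lambda$, so it is preserved by the following decomposition.

\begin{lemma}\label{lem:mix}
Let $\lambda$ be a probability vector on $p_0,\dots,p_j$, with $j\ge1$. There is a random probability vector $\mu$, supported on at most two of these points, such that $\mathbb{E}\mu=\lambda$ and $\mathbb{E}V(\mu)=V(\lambda)/\theta_j$.
\end{lemma}

\begin{proof}
For $j=1$ take $\mu=\lambda$. Otherwise let $\theta=\theta_j>1$ and $s_i=\theta-1+2\lambda_i$. The function $t/(\theta-1+2t)$ is concave on $[0,1]$ and equals $1/(j+1)$ at $t=1/(j+1)$. Hence $\sum_i\lambda_i/s_i\le1$.

For $i<l$, let $\mu^{il}$ put masses $s_i/(s_i+s_l)$ and $s_l/(s_i+s_l)$ on $p_i$ and $p_l$. Give it the weight
\[
w_{il}=\frac{\lambda_i\lambda_l(s_i+s_l)^2}{\theta s_is_l}.
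\]
Then $\sum w_{il}V(\mu^{il})=V(\lambda)/\theta$. The total mass placed on $p_i$ is
\[
\frac{\lambda_i}{\theta}\sum_{l\ne i}\Big(s_i\frac{\lambda_l}{s_l}+\lambda_l\Big)
\le\frac{\lambda_i}{\theta}\big((s_i-\lambda_i)+(1-\lambda_i)\big)=\lambda_i .
\]
Assign the missing mass to the point mass at $p_i$, for which $V=0$. The weights now sum to $1$, and they define $\mu$. \qed
\end{proof}

For $k\ge1$ and $\theta_k\alpha^2\le r^2$, define
\[
\varphi_k(\alpha)=\alpha\sqrt{1+\frac{2(\theta_k-1)}{1+w}},\qquad\text{where } w=\sqrt{1-\theta_k\alpha^2/r^2}.
\]
When $r=1$, it is convenient to put $a=(1-w)/\theta_k$. Then $\theta_ka\le1$ and
\begin{equation}\label{eq:a}
\alpha^2=2a-\theta_ka^2,\qquad \varphi_k(\alpha)^2=\alpha^2+2(\theta_k-1)a=2\theta_ka-\theta_ka^2.
\end{equation}

\begin{lemma}\label{lem:jung}
Let $k\ge1$, and let $\sigma$ have at most $k+1$ vertices.
\begin{enumerate}
\item[(i)] (Jung) If $\sigma\in\Rc_\alpha$, then $\sigma\in\Cc_{\sqrt{\theta_k}\,\alpha}$.
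\item[(ii)] If $\sigma\in\Rc^r_\alpha$ and $\varphi=\varphi_k(\alpha)<r$, then $\sigma\in\Cc^r_\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $r=1$, write $\theta=\theta_k$, and list $\sigma$ as $p_0,\dots,p_k$, with repetitions if needed. Given $\lambda$, take $\mu$ from Lemma~\ref{lem:mix}. In case (i), $V(\mu)\le\alpha^2$, so $V(\lambda)\le\theta\alpha^2$, and Lemma~\ref{lem:crit} applies.

In case (ii), every value of $\mu$ satisfies (\ref{eq:crit}). Put $z=\ell_\alpha(\lambda)_+$. Since $t\mapsto t_+^2$ is convex, taking expectations gives $V(\lambda)/\theta+z^2\le\alpha^2$. By (\ref{eq:a}), $\ell_\varphi(\lambda)=\ell_\alpha(\lambda)+(\theta-1)a$. Therefore
\begin{align*}
V(\lambda)+\ell_\varphi(\lambda)_+^2
&\le\theta\alpha^2-\theta z^2+\big(z+(\theta-1)a\big)^2\\
&=\theta\alpha^2+\theta(\theta-1)a^2-(\theta-1)(z-a)^2\\
&=\varphi^2-(\theta-1)(z-a)^2\ \le\ \varphi^2 .
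\end{align*}
Lemma~\ref{lem:crit} now gives $\sigma\in\Cc^r_\varphi$. \qed
\end{proof}

We can now define the distortion. Let $\Phi_0(\alpha)=\alpha$ and $c_0=1$. For $k\ge1$, let
\begin{equation}\label{eq:Phi}
\Phi_k(\alpha)=\max\big\{\sqrt{\theta_{k+1}}\,\alpha,\ \varphi_k(\alpha)\big\}\qquad(0\le\alpha\le r/c_k),
\end{equation}
where $r/c_k$ is the scale at which this maximum reaches $r$. For larger $\alpha$, let $\Phi_k(\alpha)=c_k\alpha$. The ratio $\Phi_k(\alpha)/\alpha$ is a nondecreasing function of $\alpha/r$ and of $k$, so $\Phi_k(\alpha)\le c_k\alpha$.

The first term in (\ref{eq:Phi}) attains the maximum exactly when $w\ge1-\frac4{k(k+1)}$. This holds if $\alpha\le\sqrt2\,r/k$. At $\alpha=r/\sqrt{\theta_{k+1}}$ we have $w=1/(k+1)$, so it holds on the whole range exactly when $k\le2$. For $k\ge3$, we find $c_k$ by solving $\varphi_k=r$ in (\ref{eq:a}). The result is
\[
c_k^2=\theta_{k+1}\quad(k\le2),\qquad
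c_k^{-2}=1-2\,\frac{k-1}{k+1}\Big(1-\sqrt{\frac{k-1}{2k}}\Big)\quad(k\ge3).
\]
Thus $c_1=\sqrt{4/3}$, $c_2=\sqrt{3/2}$ and $c_3=3^{1/4}$. The constants pass $\sqrt2$ at $k=6$ and increase to $c_\infty=\sqrt{1+\sqrt2}$.

\begin{theorem}\label{thm:main}
Let $\X\subset\R^d$ be compact, and let $L$ be a finite set within Hausdorff distance $\ep$ of $\X$. In every degree $k$, for all $\alpha\ge0$ and $r>0$, there are maps
\[
M_{\alpha,r}(\X)\to N_{\alpha+\ep,\,r}(L),\qquad N_{\alpha,r}(L)\to M_{\Phi_k(\alpha)+\ep,\,r}(\X)
\]
that form an interleaving of two-parameter modules. If $L\subseteq\X$, the $\ep$ in the second map can be omitted.
\end{theorem}

\begin{proof}
Use the zero map whenever the first index of the target is at least $r$. A diagram that ends at such an index commutes trivially. In any other diagram, all indices satisfy $\alpha<r$.

First let $\X=L$ and $\ep=0$. By Lemma~\ref{lem:exact}, the inclusion $(\Cc_\alpha,\Cc^r_\alpha)\subseteq(\Rc_\alpha,\Rc^r_\alpha)$ gives the first map. For the second, note that $\Hg_k$ of a simplicial pair is unchanged if the complex is replaced by its $(k+1)$-skeleton and the subcomplex by its $k$-skeleton. Suppose $\beta=\Phi_k(\alpha)<r$. By Lemma~\ref{lem:jung} (and trivially for $k=0$), the $(k+1)$-skeleton of $\Rc_\alpha$ lies in $\Cc_\beta$, and the $k$-skeleton of $\Rc^r_\alpha$ lies in $\Cc^r_\beta$. This gives the second map.

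All these maps are induced by inclusions of pairs of skeleta, and $\Phi_k(\alpha)$ does not decrease when $\alpha$ increases or $r$ decreases. So the maps form an interleaving.

For general $\X$, compose with the maps of pairs given by $\X_\alpha\subseteq L_{\alpha+\ep}$ and $L_\beta\subseteq\X_{\beta+\ep}$. If $L\subseteq\X$, use $L_\beta\subseteq\X_\beta$ instead. \qed
\end{proof}

Since $r$ is not shifted, the theorem also gives information on the $r$-filtration, with no homotopy assumption on $\X$.

\begin{corollary}
Let $\alpha\ge\ep$, $\alpha'\ge c_k\alpha+2\ep$ and $r\ge r'$. Write $M=M(\X)$ and $N=N(L)$. Then
\begin{align*}
\rank(M_{\alpha-\ep,r}\to M_{c_k\alpha'+\ep,r'})&\le\rank(N_{\alpha,r}\to N_{\alpha',r'})\\
&\le\rank(M_{c_k\alpha+\ep,r}\to M_{\alpha'-\ep,r'}).
\end{align*}
\end{corollary}

\begin{proof}
Each of the first two maps factors through the next. \qed
\end{proof}

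\noindent\textbf{Computation.}
A point $p$ is a vertex of $\Rc^r_\alpha$ when $|p|\ge r-\alpha$. Let $|p-q|\le2\alpha$. The set $B_\alpha(p)\cap B_\alpha(q)$ is convex and contains the midpoint of $pq$. So $pq$ is an edge of $\Rc^r_\alpha$ exactly when $|p+q|\ge2r$, or when both balls meet the sphere of radius $r$ and
\[
\angle(p,q)\le\gamma_p+\gamma_q,\qquad\text{where }\cos\gamma_p=\frac{r^2+|p|^2-\alpha^2}{2r|p|}.
\]
This is a constant-time test on three distances. Coning off $\Rc^r_\alpha$ reduces the $\alpha$-filtration to ordinary persistence.

\section{Approximating Local Homology: Lower Bounds}
\label{sec:lower}

One might hope that a better subcomplex would restore Jung's constant in all degrees. We show that it cannot. Fix $r$.

\begin{definition}
A \emph{rule} consists of a constant $\kappa>0$ and a symmetric function $b:\R^d\times\R^d\to[0,\infty]$. For a finite set $L$ it defines
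\[
K_\alpha=\Rc_{\kappa\alpha}(L),\qquad S_\alpha=\{\sigma\in K_\alpha: b(p,q)\le\alpha\text{ for all }p,q\in\sigma\},
\]
and $Q_\alpha=\Hg_k(K_\alpha,S_\alpha)$. The rule has \emph{distortion $\psi$ in degree $k$} if for every finite $L\subset\R^d$ there is an interleaving $M_\alpha(L)\to Q_\alpha\to M_{\psi(\alpha)}(L)$ at indices below $r$. It is \emph{monotone} if $b(p',q')\le b(p,q)$ whenever $|p'|\ge|p|$, $|q'|\ge|q|$ and $|p'-q'|\le|p-q|$.
\end{definition}

The interleavings here are purely algebraic and need not come from inclusions. Allowing any $\kappa$ covers two-sided bounds: after rescaling, an interleaving with factors $c'$ and $c''$ has distortion $c'c''\alpha$.

The construction of~\cite{SW} is a monotone rule, up to its strict inequality for diameters. Ours is a rule with $\kappa=1$, and it is monotone by (\ref{eq:crit}). By Theorem~\ref{thm:main}, it has distortion $\Phi_k$ in all degrees up to $k$.

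\begin{theorem}\label{thm:mono}
Let $d>k$, and let $\psi$ be nondecreasing with $\alpha\le\psi(\alpha)\le2\alpha$. If a monotone rule has distortion $\psi$ in all degrees up to $k$, then $\psi(\alpha)\ge\Phi_k(\alpha)$ for all $\alpha\le r/c_k$. In particular, distortion $c\alpha$ requires $c\ge c_k$.
\end{theorem}

\begin{theorem}\label{thm:all}
For every $c<\sqrt{1+\sqrt2}$ there is a $k$ such that, for $d>k$, no rule has distortion $c\alpha$ in all degrees up to $k$. This includes rules that are not monotone.
\end{theorem}

Both proofs play two samples against each other. A planar sample has a class in degree $1$ that must die on time, and this forces certain edges into $S_\alpha$. On a sample of a $k$-sphere centered on the boundary of the ball, these edges span a regular simplex, which kills a class in degree $k$ too early. The full proofs are in Appendix~\ref{app}.

\section{Discussion}

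The cost of computing local homology from a Vietoris-Rips complex modulo a pairwise defined subcomplex is a factor of exactly $\sqrt{1+\sqrt2}$, taken over all degrees and scales. The excess over $\sqrt2$ comes from the curvature of the ball, since $\Phi_k(\alpha)/\alpha$ equals Jung's constant when $\alpha/r$ is small.

Testing more than two points at a time removes this excess. The empirical distribution of $j$ independent draws from $\lambda$ has mean $\lambda$ and expected variance $(1-1/j)V(\lambda)$. Use it in place of Lemma~\ref{lem:mix}, with $\theta=j/(j-1)$. The same proof then shows that the largest pair of complexes agreeing with $(\Cc_\alpha,\Cc^r_\alpha)$ on sets of at most $j$ points loses a factor of at most $\sqrt{(j+1)/(j-1)}$, in all degrees. For such completions in the global setting, see~\cite{KSh}. The full \v Cech pair loses only the additive $\ep$, by Lemma~\ref{lem:exact}.

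Our lower bounds leave two questions open. Is $\Phi_k$ optimal at each individual scale among rules that are not monotone? Can the constant be improved by also replacing the Vietoris-Rips complex $K_\alpha$ with a flag complex that depends on the position of $x$?

\appendix

\section{Detailed Proofs for the Lower Bounds}
\label{app}

Scale so that $r=1$, and call $1-|p|$ the \emph{depth} of $p$. Let $d>k\ge1$. Fix a rule with distortion $\psi$ in degrees up to $k$, where $\psi$ is nondecreasing and $t\le\psi(t)\le2t$. Throughout, $\alpha>0$ satisfies $\psi(\alpha)<1$. We use the interleaving only through two consequences, valid in each of these degrees.
\begin{enumerate}
\item[(I)] If $t\le\alpha$ and $M_t\to M_{\psi(\alpha)}$ is nonzero, then $Q_t\to Q_\alpha$ is nonzero.
\item[(II)] If $\psi(t)\le\alpha$ and $M_{\psi(t)}\to M_\alpha$ is zero, then $Q_t\to Q_\alpha$ is zero.
\end{enumerate}
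Whether a vertex or an edge belongs to $S_\alpha$ does not depend on the rest of $L$. So what we learn from one sample can be used on another. Given $\rho\in(0,1)$, we write $L^+=\{p\in L:|p|\ge\rho\}$.

\subsection{Points and spheres}

\begin{lemma}\label{lem:vert}
Every point of depth at most $\alpha$ is a vertex of $S_\alpha$, and every vertex of $S_\alpha$ has depth at most $\psi(\alpha)$. In particular, the origin is not in $S_\alpha$. Moreover, $\kappa\ge1$.
\end{lemma}

\begin{proof}
Work in degree $0$ with $L=\{p\}$. If the depth is at most $\alpha$, then $M_\alpha=0$. By (II) with $t=0$, the class of $p$ vanishes in $Q_\alpha$, so $p\in S_\alpha$. If the depth exceeds $\psi(\alpha)$, then (I) gives $Q_\alpha\ne0$, so $p\notin S_\alpha$.

Next let $L$ consist of points spaced $2\alpha$ apart along a ray, from the origin to $B^1$. Again $M_\alpha=0$ in degree $0$, so the class of the origin vanishes in $Q_\alpha$. As the origin is not in $S_\alpha$, it has a neighbor in $K_\alpha$. Hence $\kappa\ge1$. \qed
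\end{proof}

Part (i) of the next lemma is a standard argument; compare~\cite{Katz}.

\begin{lemma}\label{lem:sphere}
Let $\Sigma$ be a round $k$-sphere of radius $R$, and let $L\subset\Sigma$ be finite.
\begin{enumerate}
\item[(i)] Suppose $L$ contains the vertices of a regular $(k+1)$-simplex inscribed in $\Sigma$, and $R\le\sqrt{\theta_{k+1}}\,\gamma$. Then $\Hg_k(\Rc_\tau(L))\to\Hg_k(\Rc_\gamma(L))$ is zero for all $\tau$ below a positive bound that depends only on $R$ and $k$.
\item[(ii)] Suppose $\Sigma$ lies in a linear subspace of dimension $k+1$, its center $y$ is a unit vector, and $\psi(\alpha)<R<1$. If $\Sigma\subseteq L_t$ and $t\le\alpha$, then $Q_t\to Q_\alpha$ is nonzero in degree $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Send each point of $L$ to a nearest vertex of the simplex. Seen from the center, the vertices sum to zero, so one of them has nonnegative inner product with the given point. Thus each point moves by at most $\sqrt2R$. This is less than the edge length $2R/\sqrt{\theta_{k+1}}\le2\gamma$. For small $\tau$, the inclusion is therefore contiguous to a map into a single simplex.

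(ii) Since $M$ depends only on distances, we may compute it in $\R^{k+1}$. Let $\beta=\psi(\alpha)$. The set $L_\beta$ misses $y$ and $-y$, so $L_\beta\cap B^1$ misses the segment $[-y,y]$. Every $k$-cycle in $L_\beta\cap B^1$ thus has equal winding numbers about $y$ and $-y$. The cycle $\Sigma$ has winding numbers $1$ and $0$. So its class in $M_t$ has nonzero image in $M_\beta$, and (I) applies. \qed
\end{proof}

\subsection{Edges that kill a class too early}

Let $k\ge3$ and $0<\beta<\alpha$, and suppose $R=\varphi_k(\beta)$ satisfies $\psi(\alpha)<R<1$. Write $\theta=\theta_k$, and take $a$ as in (\ref{eq:a}) for the scale $\beta$. Put
\begin{equation}\label{eq:data}
h=\theta a,\qquad u=1-a,\qquad e=\sqrt{\beta^2-a^2},\qquad \rho=\sqrt{u^2+e^2}.
\end{equation}
Here $e>0$, because $a\le a(2-h)=\beta^2<\beta$. From (\ref{eq:a}) we get
\begin{equation}\label{eq:ident}
\rho^2=1-\theta a^2,\qquad R^2=2h-h^2/\theta,\qquad R^2-h^2=\theta e^2 .
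\end{equation}

\begin{lemma}\label{lem:cap}
With these data, there is no $\eta>0$ with the following property: $b(p,q)\le\alpha$ whenever $|p|,|q|\ge\rho$, $|p-q|\le2e$, and either $|p-q|\le\eta$ or $|p|,|q|\le\rho+\eta$.
\end{lemma}

\begin{proof}
Suppose there is such an $\eta$. Take $\Sigma$ and $y$ as in Lemma~\ref{lem:sphere}(ii), with radius $R$. For $z\in\Sigma$ we have $|z|^2=2\langle z,y\rangle-1+R^2$. By (\ref{eq:ident}), the set $Z=\{z\in\Sigma:|z|=\rho\}$ is cut out by $\langle z,y\rangle=1-h$, and it is a $(k-1)$-sphere of radius $\sqrt\theta\,e$. Inscribe in $Z$ a regular $k$-simplex $v_0,\dots,v_k$. Its edges have length $2e$.

Let $z_0=(1-R)y\in\Sigma$, and let $\delta=\sqrt{2\theta}\,e<2e$. Every point of $Z$ is within $\delta$ of some $v_i$, as in Lemma~\ref{lem:sphere}(i). Every $z\in\Sigma$ with $|z|\le\rho$ is within $\delta$ of $z_0$, since
\[
|z-z_0|^2\le2R(R-h)\le2(R^2-h^2)=\delta^2 .
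\]

Let $t$ be small and $\tau=\kappa t$. Choose a finite $L\subset\Sigma$ that contains $z_0$ and the $v_i$, with $\Sigma\subseteq L_t$. By Lemma~\ref{lem:vert} and the assumed property, $S_t\subseteq\Rc_\tau(L^+)\subseteq S_\alpha$. So $Q_t\to Q_\alpha$ factors through $\Hg_k(\Rc_\tau(L),\Rc_\tau(L^+))$.

Let $L'=\{z\in L:|z|\le\rho+2\tau\}$. Every simplex of $\Rc_\tau(L)$ that is not in $\Rc_\tau(L^+)$ has all its vertices in $L'$. So replacing $L$ by $L'$ does not change the relative chain complex. The map to $Q_\alpha$ is then induced by the inclusions
\[
\big(\Rc_\tau(L'),\Rc_\tau(L'\cap L^+)\big)\subseteq\big(\Rc_e(L'),\Rc_e(L'\cap L^+)\big)\subseteq(K_\alpha,S_\alpha).
\]
The second inclusion holds because $2\tau\le\eta$ and $e\le\kappa\alpha$.

Let $\nu$ send each point of $L'\cap L^+$ to a nearest $v_i$, and every other point of $L'$ to $z_0$. As $t\to0$, the points of $L'\cap L^+$ approach $Z$ uniformly. Since $\delta<2e$, for small $t$ the set $\sigma\cup\nu(\sigma)$ has diameter at most $2e$ for every $\sigma\in\Rc_\tau(L')$. It lies in $L^+$ if $\sigma$ does. So the first inclusion is contiguous to $\nu$ as a map of pairs.

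But $\nu$ factors through the simplex $z_0v_0\cdots v_k$ modulo its face $v_0\cdots v_k$, and this pair has zero homology. Hence $Q_t\to Q_\alpha$ is zero in degree $k$, which contradicts Lemma~\ref{lem:sphere}(ii). \qed
\end{proof}

\subsection{Theorem~\ref{thm:mono}}

\begin{lemma}\label{lem:slit}
Suppose the rule is monotone. Let $\beta<\alpha$ and $u,e>0$, and put $\rho=\sqrt{u^2+e^2}$. Assume $(1-u)^2+e^2\le\beta^2$ and $1-\beta/2\le\rho<1$. Then $b(p,q)\le\alpha$ whenever $|p|,|q|\ge\rho$ and $|p-q|\le2e$.
\end{lemma}

\begin{proof}
In a coordinate plane, let $Y$ consist of the origin and the two segments $[0,u]\times\{\pm e\}$. We first show that $M_\beta(Y)=0$ in degree $1$. The offset $Y_\beta$ contains the rectangle $[0,u]\times[-e,e]$ and deformation retracts onto it by nearest-point projection. So it suffices to show that $Y_\beta\cap B^1$ is path connected.

This set is the union of the pieces $B_\beta(z)\cap B^1$ with $z\in Y$, and the piece of the origin is empty. A nonempty piece is a retract of the convex set $U_z$ from Lemma~\ref{lem:exact}, and it contains $z+\beta z/|z|$. This point stays in $B^1$ as $z$ moves along its segment to $(u,\pm e)$. Finally, the pieces of $(u,e)$ and $(u,-e)$ both contain $(1,0)$. This proves the claim.

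Let $L\subset Y$ contain the origin and the four endpoints, with gaps of at most $\min(\beta,\alpha-\beta)$ along the segments. Let $t=\beta/2$. Then $L_{\psi(t)}\subseteq Y_\beta\subseteq L_\alpha$, so by (II) the map $Q_t\to Q_\alpha$ is zero in degree $1$.

The path from $(u,e)$ through $(0,e)$, the origin and $(0,-e)$ to $(u,-e)$ lies in $K_t$. Its ends lie in $S_t$, by Lemma~\ref{lem:vert}. Its class dies in $Q_\alpha$, so its ends are connected in $S_\alpha$. The origin is not in $S_\alpha$, so some edge of $S_\alpha$ joins the two segments. This edge has length at least $2e$, and its ends have norm at most $\rho$. Monotonicity gives the lemma. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:mono}.}
The case $k=0$ is trivial. Suppose $k\ge1$ and $\psi(\alpha)<\Phi_k(\alpha)$ for some $\alpha\le1/c_k$. Choose $\beta<\alpha$ such that $R=\Phi_k(\beta)$ satisfies $\psi(\alpha)<R<1$.

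\emph{Case 1: $R=\varphi_k(\beta)>\sqrt{\theta_{k+1}}\,\beta$.} Then $k\ge3$, and we use the data (\ref{eq:data}). Since $\theta\ge4/3$, we have $2h-\frac34h^2\le R^2<1$. Together with $h\le1$, this gives $h<2/3$. Hence
\[
1-\rho\le1-\rho^2=ha=\frac{h\beta^2}{2-h}\le\frac\beta2 .
\]
So Lemma~\ref{lem:slit} applies, and its conclusion contradicts Lemma~\ref{lem:cap}.

\emph{Case 2: $R=\sqrt{\theta_{k+1}}\,\beta$.} Apply Lemma~\ref{lem:slit} with $u=1-\beta/2$ and a small $e>0$. It gives $\Rc_e(L^+)\subseteq S_\alpha$ for every $L$. Take $\Sigma$ as in Lemma~\ref{lem:sphere}(ii). Since $1-R<\rho<1$, the set $\Sigma^+=\{z\in\Sigma:|z|\ge\rho\}$ is a proper round cap, and its small offsets are contractible.

Let $t$ be small and $\tau=\kappa t$. Choose a finite $L\subset\Sigma$ containing the vertices of a regular inscribed $(k+1)$-simplex, with $\Sigma\subseteq L_t$ and $\Sigma^+\subseteq(L^+)_t$. We have
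\[
S_t\subseteq\Rc_\tau(L^+)\subseteq\Cc_{2\tau}(L^+)\subseteq\Cc_{3\tau}(L^+)\subseteq\Rc_{3\tau}(L^+)\subseteq S_\alpha .
\]
The inclusion of \v Cech complexes is zero on reduced homology, because $(L^+)_{2\tau}\subseteq(\Sigma^+)_{2\tau}\subseteq(L^+)_{3\tau}$. So the image of any class of $Q_t$ in $\Hg_k(\Rc_{3\tau}(L),\Rc_{3\tau}(L^+))$ has zero boundary, and therefore comes from $\Hg_k(\Rc_{3\tau}(L))$. By Lemma~\ref{lem:sphere}(i), it dies in $\Rc_\alpha(L)\subseteq K_\alpha$. Thus $Q_t\to Q_\alpha$ is zero in degree $k$, which contradicts Lemma~\ref{lem:sphere}(ii). \qed

\subsection{Theorem~\ref{thm:all}}

Increasing $c$ weakens the requirement on the rule, so we may take $c$ as close to $c_\infty$ as we like. Choose $k\ge99$ with $c_k>c$, and suppose that some rule has distortion $\psi(t)=ct$ in degrees up to $k$. Take $\beta$ just below $1/c_k$ and $\alpha$ just above $\beta$, so that $c\alpha<\varphi_k(\beta)<1$. Use the data (\ref{eq:data}), and put $t=\alpha/c$.

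As $c\to c_\infty$, both $\alpha^2$ and $t$ tend to $\sqrt2-1$, while $\rho^2\to2\sqrt2-2$ and $e^2\to2\sqrt2-\frac52$. So we may assume
\[
0.643<\alpha<0.644,\quad 0.414<t<0.415,\quad 0.91<\rho<0.911,\quad 0.573<e<0.574 .
\]
We verify the property in Lemma~\ref{lem:cap} with $\eta=0.001$, which gives a contradiction.

\medskip\noindent\textbf{Claim 1.} \emph{Every edge of $K_\alpha$ has squared length less than $2.02$.}

Suppose $\kappa\sqrt{\theta_{k+1}}>c$. Choose $\alpha_0$ and $R_0<1/2$ with $c\alpha_0<R_0\le\kappa\sqrt{\theta_{k+1}}\,\alpha_0$. Densely sample a $k$-sphere of radius $R_0$ about the origin, including the vertices of a regular inscribed $(k+1)$-simplex. Let $t_0$ be small. The class of the sphere survives from $M_{t_0}$ to $M_{c\alpha_0}$, since the offsets (taken in $\R^{k+1}$) miss both the origin and $B^1$. On the other hand, $S_{t_0}$ is empty by Lemma~\ref{lem:vert}, so $Q_{t_0}\to Q_{\alpha_0}$ is zero by Lemma~\ref{lem:sphere}(i). This contradicts (I). Hence $\kappa\sqrt{\theta_{k+1}}\le c$, and $(2\kappa\alpha)^2<4/\theta_{k+1}\le2.02$.

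\medskip
Now let $|p|,|q|\ge\rho$ and $|p-q|\le2e$. The points $(u,\pm e)$ span an edge of $\Cc^1_\alpha$, since both are at distance $\beta$ from $(1,0)$. By (\ref{eq:crit}), also $\{p,q\}\in\Cc^1_\alpha$. By Lemma~\ref{lem:vert}, $p$ and $q$ are vertices of $S_t$, which settles the case $p=q$.

\medskip\noindent\textbf{Claim 2.} \emph{If $0<|p-q|\le2t$, then $b(p,q)\le\alpha$.}

For $L=\{p,q\}$ we have $\Cc_\alpha=\Cc^1_\alpha$, so $M_\alpha=0$. The edge $pq$ is a relative cycle of $(K_t,S_t)$, and by (II) its class vanishes in $Q_\alpha$. As $K_\alpha$ has no triangles, $pq\in S_\alpha$.

\medskip\noindent\textbf{Claim 3.} \emph{If $|p-q|>2t$ and $|p|,|q|\le0.912$, then $b(p,q)\le\alpha$.}

Let $\omega$ be the angle between $p$ and $q$. From
\[
|p-q|^2=(|p|-|q|)^2+4|p||q|\sin^2(\omega/2)
\]
we get $53^\circ<\omega<79^\circ$. In the plane of $p$ and $q$, take points $p'$ and $q'$ of norm $0.8$, at an angle of $66^\circ$ beyond $p$ and beyond $q$ respectively. Let $L=\{0,p',p,q,q'\}$.

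Each of the pairs $p'q$, $pq'$ and $p'q'$ subtends an angle greater than $119^\circ$ at the origin. The first two have squared length above $0.64+0.91^2+2(0.8)(0.91)(0.48)>2.1$. The third subtends more than $149^\circ$, so its squared length exceeds $2.3$. By Claim~1, none of them is an edge of $K_\alpha$, and hence none is an edge of $\Cc_\alpha$.

Each of the triangles $0p'p$, $0pq$ and $0qq'$ lies in $\Cc_\alpha$. Indeed, the point of norm $0.6$ on the bisector of the angle at the origin is within $0.6$ of all three vertices, because
\[
0.36+s^2-1.2\,s\cos40^\circ<0.36\qquad(0.8\le s\le0.912).
\]
The edges $p'p$ and $qq'$ lie in $\Cc^1_\alpha$. Indeed, the unit vector on the bisector is within $0.6$ of both ends, because $1+s^2-2s\cos33^\circ<0.36$ for the same $s$.

So $\Cc_\alpha$ is a fan of three triangles, and $\Cc^1_\alpha$ is the path $p'pqq'$. Both are contractible, so $M_\alpha=0$.

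The path $p'0q'$ lies in $K_t$, since $0.8<2t$. Its ends have depth $0.2<t$, so they lie in $S_t$. By (II), $p'$ and $q'$ are connected in $S_\alpha$. The origin is not in $S_\alpha$, so the only possible route is $p'pqq'$. Hence $pq\in S_\alpha$.

\medskip
Claims 2 and 3 give the property that Lemma~\ref{lem:cap} excludes. This proves Theorem~\ref{thm:all}. \qed

\end{document}
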